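\documentclass[reqno,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,lmodern}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
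\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\rd}{\mathrm d}
\newcommand{\rH}{\mathrm H}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\csp}{\mathrm{csp}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rk}
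\DeclareMathOperator{\trdeg}{trdeg}

\title{Affine Chabauty with moving poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the explicit Affine Chabauty method of Leonhardt and L\"udtke by integrating logarithmic differentials whose poles move with the endpoint. This gives explicit equations for the $S$-integral points of an affine curve under a weaker rank condition. Over any number field, we prove a finiteness theorem for these equations in the whole range allowed by a dimension count, away from a proper closed subset which is independent of $S$ and of the auxiliary prime. We give a criterion under which this subset is not needed and show that it cannot be omitted in general.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a smooth hyperbolic affine curve $Y$ over a number field $K$, with a regular model $\cY$, and a finite set $S$ of primes of $K$. The Affine Chabauty method of Leonhardt and L\"udtke \cite{LL1,LL2} looks for the finitely many points of $\cY(\cO_{K,S})$ in the level sets of $p$-adic integrals of logarithmic differentials. Their main theorem \cite[Theorem~A]{LL2} obtains these differentials, and the values of their integrals, from the kernel of an explicit matrix. In the notation fixed below, the kernel is non-zero as soon as
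\begin{equation}\label{eq:old}
r+\#S+(d-1)n<g+\rank\cO_K^\times+\#|D|+n_2(D)-1.
\end{equation}
In this article we keep the formulas explicit and replace \eqref{eq:old} by
\begin{equation}\label{eq:new}
r+\#S\le d(g-1)+\#|D|+n_2(D)-r_2-1+\rho_f .
\end{equation}
The largest permitted value of $r+\#S$ grows by $(d-1)(g+n-2)+\rho_f$, which is positive unless $g=0$ and $K=\bQ$. The term $\rho_f$ comes from letting the poles of the differential depend on the point. The other term comes from using all primes above $p$ at once, where the difficulty is to prove finiteness.

\subsection{Main results}

Write $Y=X\smallsetminus D$ with $X$ smooth, projective and geometrically connected. Let $\cX/\cO_K$ be a regular model of $X$ which is $D$-transversal over $S$ (see \S\ref{sec:types}), and let $\cY=\cX\smallsetminus\cD$ with $\cD$ the closure of $D$. We view $K$ inside $\Qbar$ and fix a base point $P_0\in Y(K)$. The invariants that occur are:
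\begin{itemize}
\item the degree $d$ of $K$ and its number $r_2$ of complex places;
\item the genus $g$ of $X$ and the Mordell--Weil rank $r$ of its Jacobian $J$;
\item the numbers $n$ and $\#|D|$ of geometric and of closed points of $D$, and the total number $n_2(D)$ of complex places of the residue fields of $D$;
\item the dimensions $\bar\rho$ of $\NS\coloneqq\NS(J_{\Qbar})\otimes\bQ$ and $\rho$ of its $\Gal(\Qbar/K)$-invariants;
\item $\rho_f\coloneqq\rho+r_2\bar\rho+\sum_{v\text{ real}}\dim\NS^{c_v=-1}$, where $c_v$ is a complex conjugation at $v$;
\item $N\coloneqq g+n-1+\bar\rho$.
\end{itemize}

Let $\sigma\colon\Qbar\to\Qbar_p$ be an embedding, inducing the prime $\fp$ of $K$. In Section~\ref{sec:moving} we construct a locally analytic map $\theta^\sigma\colon Y(K_\fp)\to\Qbar_p^N$. Its first $g+n-1$ coordinates are the integrals of a basis of log differentials on $(X,D)$. The remaining ones have the form
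\[ P\longmapsto\int_{P_0}^P\omega_{C(P)}, \]
where $C$ is a correspondence and $\omega_{C(P)}$ is a differential with simple poles and residue divisor $C(P)$. The $S$-integral points fall into finitely many classes $\cY(\cO_{K,S})_\Sigma$, indexed by reduction types. For each $\Sigma$, formulas \eqref{eq:Phi1} and \eqref{eq:Phi2} define a polynomial map $\Phi^\sigma_\Sigma\colon\bA^m\to\bA^N$ of degree at most two, with $m$ as in \eqref{eq:m}. Its coefficients are made of integrals of differentials with simple poles, intersection numbers, and logarithms of algebraic numbers. Its Jacobian matrix $M^\sigma(\Sigma^\csp)$ extends the matrix of \cite{LL2} by $\bar\rho$ columns.

\begin{thmABC}\label{thm:A}
Let $\Sigma$ be an $S$-integral reduction type and assume $\fp\notin S$.
\begin{enumerate}[label=(\arabic*)]
\item For every $P\in\cY(\cO_{K,S})_\Sigma$ there is a vector $y(P)\in\bQ^m$, independent of $p$ and $\sigma$, such that $\theta^\sigma(P)=\Phi^\sigma_\Sigma(y(P))$.
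\item If $M^\sigma(\Sigma^\csp)$ has generic rank less than $N$, there is a polynomial $F\ne0$ of degree at most $2^{\bar\rho}$ with $F\circ\Phi^\sigma_\Sigma=0$. For every such $F$, the function $F\circ\theta^\sigma$ vanishes on $\cY(\cO_{K,S})_\Sigma$ and has finitely many zeros in $\cY(\cO_\fp)$.
\item The rank is less than $N$ whenever \eqref{eq:old} holds. One may add $\rho_f$ to the right-hand side of \eqref{eq:old} if $K=\bQ$, and $\rho$ if $K$ is imaginary quadratic.
\end{enumerate}
\end{thmABC}

Taking $F$ of degree one in the first $g+n-1$ variables gives back \cite[Theorem~A]{LL2}. No condition is imposed on the reduction at $\fp$.

Since $y(P)$ does not depend on $\sigma$, different embeddings can be combined. Fix automorphisms $\tau_1=1,\tau_2,\dots,\tau_d$ of $\Qbar$ with distinct restrictions to $K$. For a prime number $p$ lying under no prime of $S$, fix $\sigma_1\colon\Qbar\to\Qbar_p$, put $\sigma_i=\sigma_1\tau_i$, and let $\fp_i$ be the prime induced by $\sigma_i$. Let $\cZ_{\Sigma,p}\subseteq\bA^{dN}$ be the Zariski closure of the image of $(\Phi^{\sigma_i}_\Sigma)_i\colon\bA^m\to\bA^{dN}$. By Theorem~\ref{thm:A}, the \emph{Chabauty locus}
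\[ \cL_{\Sigma,p}\coloneqq\Bigl\{(P_\fp)\in\prod_{\fp\mid p}\cY(\cO_\fp)\ :\ (\theta^{\sigma_i}(P_{\fp_i}))_i\in\cZ_{\Sigma,p}\Bigr\} \]
contains $\cY(\cO_{K,S})_\Sigma$. It consists of $\bQ_p$-points of the $d$-dimensional variety $R\coloneqq\Res_{K/\bQ}Y$, and \eqref{eq:new} is the count which makes the codimension of $\cZ_{\Sigma,p}$ at least $d$.

We need one more invariant. Let $J'$ be the largest abelian subvariety of $J_{\Qbar}$ with $\Hom(J',J^{\tau_i})=0$ for all $i\ge2$, and let $J''=J_{\Qbar}/J'$. Let $\tilde J'$ be the preimage of $J'$ in the generalised Jacobian $J_Y$, and set
\[ \epsilon\coloneqq\max\bigl\{0,\ \dim J''+\rank\NS(J'')+\rank\Hom(\tilde J',\bG_m)-1\bigr\}. \]
For instance, $\epsilon=0$ if $J$ has no geometric isogeny factor in common with its conjugates and $\cO(Y_{\Qbar})^\times/\Qbar^\times$ has rank at most one.

\begin{thmABC}\label{thm:B}
There is a Zariski closed subset $\cE\subsetneq R$, independent of $S$, $\cX$, $\Sigma$ and $p$, with the following property. If \eqref{eq:new} holds, there are finite sets $T_\fp\subseteq\cY(\cO_\fp)$ such that every point of $\cL_{\Sigma,p}$ outside $\cE$ satisfies $P_\fp\in T_\fp$ for some $\fp\mid p$.

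If \eqref{eq:new} remains true when $(d-1)\epsilon$ is added to its left-hand side, then this conclusion holds for all points of $\cL_{\Sigma,p}$.
\end{thmABC}

A $K$-rational point is determined by any one of its components $P_\fp$, so the sets $T_\fp$ form a finite list of candidates. Example~\ref{ex:sharp} shows that $\cE$ cannot be dropped from the first assertion, nor $(d-1)\epsilon$ from the second.

\subsection{Computing the equations}

The equations are obtained as follows.
\begin{enumerate}[label=(\arabic*)]
\item Represent a basis of $\NS$ by correspondences (Lemma~\ref{lem:exist}). Example~\ref{ex:canonical} gives a closed formula for the one that exists on every curve of positive genus.
\item Find a basis of $J(K)\otimes\bQ$, and units and generators of prime ideals in a field of definition of the cusps and the correspondences.
\item For each $\Sigma$, compute the finitely many non-zero constants $b_w$ of Proposition~\ref{prop:local}, using one local point for each.
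\item Evaluate the coefficients in \eqref{eq:Phi1} and \eqref{eq:Phi2}.
\item Solve $F\circ\Phi^\sigma_\Sigma=0$, a linear system for the coefficients of $F$. To use all primes above $p$, eliminate the $m$ variables from $(\Phi^{\sigma_i}_\Sigma)_i$ instead.
\end{enumerate}
We have not implemented these steps, and we do not claim a terminating procedure for finding the sets $T_\fp$ from equations in several variables.

\begin{rem}
For $K=\bQ$ and good primes $p$, Leonhardt, L\"udtke and M\"uller showed that \eqref{eq:new} makes a depth two Chabauty--Kim locus finite \cite[Theorem~A and Remark~1.4]{LLM}. They asked for an explicit version, as does the introduction of \cite{LL1}. Over $\bQ$ our inequality is thus theirs, and what is new is the formula for the equations, valid also at bad primes. Explicit equations for integral points on hyperelliptic curves are given in \cite{BBM,BBBM,GM}. The idea of pairing $P-P_0$ with a divisor produced by a correspondence is due to Balakrishnan and Dogra \cite{BD}; see also \cite{EL,DHS}.

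The use of all primes above $p$ follows Siksek \cite{Sik}, and linear versions for affine curves are described in \cite{Tri} and \cite[\S5]{LL1}. The closest precedent for Theorem~\ref{thm:B} is \cite[Proposition~1.1]{Dog}. There Dogra proves finiteness for projective curves, in the range analogous to \eqref{eq:new}, when $p$ is a totally split prime of good reduction and $J'=J_{\Qbar}$. He also proves non-density statements for a fixed $p$. Theorem~\ref{thm:B} treats $S$-integral points on every hyperbolic affine curve, with one exceptional set for all $S$ and $p$. Its proof uses the method of Ax \cite{Ax}, as do \cite{Dog,BCFN}, and the compactness argument familiar from uniform versions of Ax's theorem \cite{Kir}.

Finally, Zehavi \cite{Zeh} has proved Kim's dimension inequality in large depth, with no rank hypothesis, for projective hyperbolic curves and once-punctured elliptic curves over $\bQ$. Our results do need a rank hypothesis. In exchange, the equations are determined by Mordell--Weil generators, units and intersection numbers.
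\end{rem}

\subsection{Structure of the paper}

Section~\ref{sec:background} collects background on reduction types and local pairings. Section~\ref{sec:moving} introduces the new integrals and establishes their local properties. The map $\Phi^\sigma_\Sigma$ is constructed in Section~\ref{sec:explicit}, and the finiteness statements are proved in Section~\ref{sec:finite}. Section~\ref{sec:examples} contains examples.

\section{The Affine Chabauty method}\label{sec:background}

\subsection{Strategy}

An integral $\int_{P_0}^P\omega$ is a local height pairing between $P-P_0$ and the residue divisor of $\omega$. Up to logarithms of units, the corresponding global pairing depends only on divisor classes. The difference between the two pairings is a sum of intersection numbers, which the reduction type controls. We will see that this control persists if the residue divisor moves with $P$, provided that it never meets $P$ or $P_0$.

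\subsection{Reduction types}\label{sec:types}

We follow \cite[\S2.3]{LL2}. The model $\cX$ is \emph{$D$-transversal} over $S$ if, for $\fq\in S$, the divisor $\cD$ meets the fibre $\cX_\fq$ with multiplicity one at each point of $(\cX_\fq^\sm\cap\cD)(\bF_\fq)$. This can be arranged by blowing up \cite[Proposition~2.19]{LL1}. An \emph{$S$-integral reduction type} $\Sigma$ is given by a subset $S_0\subseteq S$, a point $\Sigma_\fq\in(\cX_\fq^\sm\cap\cD)(\bF_\fq)$ for each $\fq\in S_0$, and a component $\Sigma_\fq$ of $\cX_\fq^\sm\smallsetminus\cD$ with an $\bF_\fq$-point for each $\fq\notin S_0$. We write $\Sigma^\csp=(\Sigma_\fq)_{\fq\in S_0}$. A point of $Y(K)$ belongs to $\cY(\cO_{K,S})_\Sigma$ if it reduces to $\Sigma_\fq$ for every $\fq$.

\subsection{Intersection numbers}

Let $w$ be a prime of a finite extension $L/K$, and let $A,B$ be $\bQ$-divisors of degree zero on $X_{L_w}$ with disjoint supports. On a regular model, extend $A$ to a $\bQ$-divisor orthogonal to all vertical components, and extend $B$ horizontally. The intersection number of these extensions is the N\'eron symbol $\langle A,B\rangle_w\in\bQ$. By \cite[Chapter~III]{Lang}, it is independent of the choices, bilinear and symmetric, and
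\begin{equation}\label{eq:neron}
\langle\div f,B\rangle_w=\ord_wf(B).
\end{equation}
For divisors defined over $L$ it vanishes for almost all $w$.

\subsection{Integrals}\label{sec:integrals}

Fix $\sigma\colon\Qbar\to\Qbar_p$ and the branch $\log p=0$. Every connected commutative algebraic group over $\Qbar_p$ then has a logarithm \cite{Zar}. This is a functorial homomorphism to the Lie algebra which is locally analytic over each finite extension of $\bQ_p$, with derivative the identity. Applied to generalised Jacobians, it defines $\int_B\xi$ for a differential $\xi$ on $X$ with simple poles and a divisor $B$ of degree zero avoiding the poles. On a residue disc without poles, these integrals are computed by formal integration of power series; see \cite[\S3]{LL2}.

Let $J^\natural$ be the universal vector extension of $J$, which classifies line bundles on $X$ with a connection. We have $\Lie J^\natural=\rH^1_\dR(X)$, and the logarithm is the identity on the vector subgroup $\rH^0(X,\Omega^1)$. The invariant differentials on $J^\natural$ are identified with $\rH^1_\dR(J^\natural)=\rH^1_\dR(J)=\rH^1_\dR(X)$. Their pairing with $\Lie J^\natural$ is the cup product up to sign, as one sees from the uniformisation $J^\natural(\bC)=\rH^1(X,\bC)/\rH^1(X,2\pi i\bZ)$.

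A differential $\xi$ with simple poles and integral residue divisor $A$ defines the connection $\nabla1=\xi$ on $\cO(A)$, hence a point $[\xi]$ of $J^\natural$. We have $[\rd f/f]=0$. For two such differentials with disjoint residue divisors, Colmez's reciprocity law \cite[Th\'eor\`eme~6]{Col} states that
\begin{equation}\label{eq:recip}
\int_{A_1}\xi_2-\int_{A_2}\xi_1=\pm\log[\xi_1]\cup\log[\xi_2].
\end{equation}
It holds for any reduction of $X$; in genus zero it follows from Weil reciprocity.

Fix once and for all an isotropic complement $W$ of $\rH^0(X,\Omega^1)$ in $\rH^1_\dR(X/K)$. Following Coleman and Gross \cite{CG}, let $\omega_A$ be the unique differential over $\Qbar_p$ with simple poles, residue divisor $A$ and $\log[\omega_A]\in W\otimes_\sigma\Qbar_p$. Extend $A\mapsto\omega_A$ linearly to $\bQ$-divisors of degree zero and put
\[ \langle A,B\rangle_\sigma\coloneqq\int_B\omega_A. \]
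This pairing is bilinear, and it is symmetric by \eqref{eq:recip}. Since $\omega_{\div f}=\rd f/f$, for $f$ and $B$ defined over $\Qbar$ we have
\begin{equation}\label{eq:padic}
\langle\div f,B\rangle_\sigma=\log\sigma(f(B)).
\end{equation}

\section{Integrals with moving poles}\label{sec:moving}

\subsection{Admissible correspondences}

We work over $\Qbar$. Let $s_1,s_0\colon X\to X\times X$ be given by $s_1(P)=(P,P)$ and $s_0(P)=(P,P_0)$, and let $\Gamma=s_1(Y)\cup s_0(Y)\subseteq Y\times X$.

\begin{defn}
A divisor $C$ on $Y\times X$ is \emph{admissible} if its support is disjoint from $\Gamma$ and its restrictions $C(P)$ to the fibres $\{P\}\times X$ have degree zero.
\end{defn}

Every fibre meets $\Gamma$, so the support of $C$ is finite over $Y$ and $C(P)$ is always defined. There is a unique $\phi_C\in\End(J_\Qbar)$ with
\begin{equation}\label{eq:phi}
[C(P)]=[C(P_0)]+\phi_C([P-P_0]).
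\end{equation}
With $\Theta$ the principal polarisation and $\overline C$ the closure of $C$ in $X\times X$, put
\[ Z_C\coloneqq(1+\phi_C)^*\Theta-\phi_C^*\Theta-\Theta\in\NS,\qquad E_C\coloneqq s_1^*\overline C-s_0^*\overline C. \]
The divisor $E_C$ is supported on $D$. Under the identification of $\NS$ with the endomorphisms fixed by the Rosati involution $\dagger$, the class $Z_C$ is $\phi_C+\phi_C^\dagger$. Thus $Z_C$ and $E_C$ are additive and Galois equivariant in $C$, and we extend them to $\bQ$-divisors.

\begin{lemma}\label{lem:exist}
Every $\phi\in\End(J_\Qbar)$ equals $\phi_C$ for some admissible $C$.
\end{lemma}

\begin{proof}
Let $\cM$ be the line bundle on $X\times X$ which is trivial on $s_0(X)$ and has class $\phi([P-P_0])$ on $\{P\}\times X$. Fix $Q\in D(\Qbar)$. After twisting by a line bundle of degree zero from the second factor, we may assume that $s_1^*\cM$ is a power of $\cO(Q)$. This shifts the classes of the fibres by a constant. On $Y\times X$, the bundle $\cM'=\cM((2g+1)(Y\times Q))$ is trivial on both components of $\Gamma$. As these meet transversally in a single point, it is trivial on $\Gamma$. The fibres of $\cM'(-\Gamma)$ have degree $2g-1$ and $Y$ is affine, so $\rH^1(Y\times X,\cM'(-\Gamma))=0$. Hence $\cM'$ has a section $s$ without zeros on $\Gamma$, and we take $C=\div(s)-(2g+1)(Y\times Q)$.
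\end{proof}

Let $\Lambda_D$ be the space of constant correspondences $Y\times E$, with $E$ a $\bQ$-divisor of degree zero supported on $D(\Qbar)$. By Lemma~\ref{lem:exist}, finitely many Galois orbits of admissible divisors span a $\bQ$-vector space which surjects onto $\NS$ under $C\mapsto Z_C$. By Maschke's theorem it has a Galois stable subspace $\Lambda_{\NS}$ mapping isomorphically onto $\NS$. Set
\[ \Lambda\coloneqq\Lambda_D\oplus\Lambda_{\NS},\qquad \theta^\sigma_C(P)\coloneqq\langle C(P),P-P_0\rangle_\sigma=\int_{P_0}^P\omega_{C(P)}\quad(C\in\Lambda). \]
Fix a basis $\omega_1,\dots,\omega_g$ of $\rH^0(X,\Omega^1)$. The coordinates of $\theta^\sigma$ are the integrals $\int_{P_0}^P\omega_j$, followed by the $\theta^\sigma_C$ for $C$ in fixed bases of $\Lambda_D$ and $\Lambda_{\NS}$. Fix also a finite Galois extension $L/K$ over which all geometric cusps and all elements of $\Lambda$ are defined.

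\subsection{Intersection numbers with moving poles}

Let $\Sigma$ be a reduction type. If $\fq\in S_0$ and $w\mid\fq$ is a prime of $L$, then by $D$-transversality exactly one cusp $Q_w\in D(L)$ reduces to $\Sigma_\fq$ modulo $w$. Put
\[ \mu_w(C)\coloneqq e(w|\fq)\ord_{Q_w}(E_C)\quad\text{if }\fq\in S_0,\qquad \mu_w(C)\coloneqq0\quad\text{if }\fq\notin S_0. \]

\begin{prop}\label{prop:local}
For $C\in\Lambda$ there are rational numbers $b_w(C,\Sigma)$, almost all zero, with the following property. If $w\mid\fq$ and $P\in Y(K_\fq)$ reduces to $\Sigma_\fq$ and has closure $\cP$, then
\[ \langle C(P),P-P_0\rangle_w=b_w(C,\Sigma)+\mu_w(C)\,i_\fq(\cP,\cD), \]
where $i_\fq$ is the intersection number on $\cX$ over $\fq$.
\end{prop}

\begin{proof}
Let $O$ be the ring of integers of $L_w$. Take the union of $X$ and the connected component of $\cX_\fq^\sm$ containing $\Sigma_\fq$, and let $\cU$ be its base change to $O$. Then $\cU$ is smooth over $O$. Its special fibre $\cU_w$ is irreducible, because the chosen component has a rational point. By strong desingularisation \cite[\S8.3]{Liu}, $\cU$ is an open subscheme of a regular model $\cX'/O$. The scheme $\cU\times_O\cX'$ is smooth over $\cX'$, hence regular. Let $\cC$ be the closure of $C$ in it.

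The pullback $\cC_P$ of $\cC$ to $\cP\times\cX'=\cX'$ extends $C(P)$. Its intersection number with a vertical component $V$ is the degree of $\cC$ on $\{\overline P\}\times V$, where $\overline P\in\cU_w$ is the reduction of $P$. This does not depend on $P$, as $\cU_w$ is connected. So there is a single vertical $\bQ$-divisor $V_0$ on $\cX'$ such that $\cC_P+V_0$ is orthogonal to all vertical components for every $P$.

The maps $s_1,s_0$ extend to $\cU\to\cU\times_O\cX'$. With $\cC'=\cC+\cU\times V_0$, the number $\langle C(P),P-P_0\rangle_w$ is the intersection number of $\cP$ with $s_1^*\cC'-s_0^*\cC'$. This $\bQ$-divisor on $\cU$ has generic fibre $E_C$, so
\[ s_1^*\cC'-s_0^*\cC'=\overline{E_C}+b_w\,\cU_w \]
for some $b_w\in\bQ$. If $\fq\notin S_0$, then $\cP$ does not meet $\overline{E_C}$. If $\fq\in S_0$, then near $\overline P$ the pullback of $\cD$ is the closure of $Q_w$, and it meets $\cP$ with multiplicity $e(w|\fq)\,i_\fq(\cP,\cD)$. This proves the formula.

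Over the primes where $\cX$ is smooth we can take $\cU=\cX'=\cX\otimes O$ and $V_0=0$. There the $b_w$ are the vertical multiplicities of one global divisor, so almost all of them vanish.
\end{proof}

\subsection{A differential equation}

Fix a space $\cH$ of regular differentials on $Y_\Qbar$ which contains the log differentials and maps isomorphically onto $\rH^1_\dR(Y_\Qbar)$. We regard $\rH^1_\dR(J_\Qbar)=\rH^1_\dR(X_\Qbar)$ as a subspace of $\cH$. The first Chern class is then an injection $c_1\colon\NS\otimes\Qbar\to\bigwedge^2\cH$.

\begin{prop}\label{prop:ode}
For $C\in\Lambda$ there are a rational differential $\zeta$ on $Y_\Qbar$ and finitely many $\eta_\nu,\eta'_\nu\in\cH$, with $\eta'_\nu$ holomorphic, such that:
\begin{enumerate}[label=(\arabic*)]
\item $\sum_\nu\eta_\nu\wedge\eta'_\nu=\pm c_1(Z_C)$, with a sign independent of $C$.
\item For every $\sigma$ and every sufficiently large finite extension $E/\bQ_p$, the function $\theta^\sigma_C$ is locally analytic on $Y(E)$ and satisfies
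\begin{equation}\label{eq:ode}
\rd\theta^\sigma_C=\zeta+\sum_\nu I_\nu\,\eta'_\nu,\qquad\rd I_\nu=\eta_\nu,
\end{equation}
for some locally analytic functions $I_\nu$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $C$ has integral coefficients. The obstruction to a connection on $\cO(C)$ relative to $Y$ lies in $\rH^1(Y\times X,\Omega^1_{Y\times X/Y})=\cO(Y)$ and is the relative degree. So such a connection exists over $\Qbar$. It gives a morphism $\gamma_C\colon Y\to J^\natural$ and a relative differential $\xi_C=\nabla1$, regular away from $C$, whose fibre $\xi_{C,P}$ has simple poles and residue divisor $C(P)$. In the same way, the divisor $s_1(Y)-s_0(Y)$ gives $\gamma_0$ and $\xi_0$.

Write the projection $\Lie J^\natural\to\rH^0(X,\Omega^1)$ along $W$ as $\sum_j\kappa_j\omega_j$, and view the linear forms $\kappa_j$ also as invariant differentials. The functions $I_j^C=\kappa_j\circ\log\circ\gamma_C$ and $I^0_j=\kappa_j\circ\log\circ\gamma_0$ are locally analytic primitives of $\gamma_C^*\kappa_j$ and $\gamma_0^*\kappa_j$. By the definition of $\omega_A$,
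\begin{equation}\label{eq:family}
\omega_{C(P)}=\xi_{C,P}-\sum_jI^C_j(P)\,\omega_j,\qquad\omega_{P-P_0}=\xi_{0,P}-\sum_jI^0_j(P)\,\omega_j.
\end{equation}
For $P$ near a point $P_1\in Y(E)$, bilinearity and symmetry give
\begin{equation}\label{eq:split}
\theta^\sigma_C(P)-\theta^\sigma_C(P_1)=\int_{P_1}^P\omega_{C(P)}+\int_{C(P)-C(P_1)}\omega_{P_1-P_0}.
\end{equation}
Choose a regular model over $\cO_E$ on which the residue disc of $P_1$ avoids the fibre over $P_1$ of the support of $C$. It then avoids $C(P)$ for all $P$ near $P_1$. So the first integral is obtained by formal integration, and it is analytic in $P$ by \eqref{eq:family}, as $\xi_C$ is regular at $(P_1,P_1)$. The second integral is zero if $P_1=P_0$. Otherwise it is analytic because $P\mapsto C(P)-C(P_1)$ is, near $P_1$, a morphism to the generalised Jacobian with modulus $P_0+P_1$.

Suppose now that the support of $C$ is \'etale over $P_1$, which excludes finitely many points. After enlarging $E$ we have $C(P)=\sum_am_a\,a(P)$ with analytic branches $a$. The differential of \eqref{eq:split} at $P_1$ is the value at $P_1$ of $\omega_{C(P_1)}+\sum_am_aa^*\omega_{P_1-P_0}$. Let $\zeta$ be the restriction of $\xi_C$ to the diagonal, plus the trace to $Y$ of the restriction of $\xi_0$ to $C$, counted with multiplicities. Since $\sum_am_aa^*\omega_j=\phi_C^*\omega_j$, we obtain from \eqref{eq:family}
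\[ \rd\theta^\sigma_C=\zeta-\sum_j\bigl(I^C_j\,\omega_j+I^0_j\,\phi_C^*\omega_j\bigr). \]
As an identity of Laurent series, this also holds at the excluded points. Replacing $\gamma_C^*\kappa_j$ and $\gamma_0^*\kappa_j$ by their representatives in $\cH$ only changes $\zeta$, so we have proved~(2).

By \S\ref{sec:integrals}, the classes $[\kappa_j]\in\rH^1_\dR(X)$ lie in $W^\perp=W$ and are dual to the $\omega_j$ up to sign. Hence $\sum_j[\kappa_j]\wedge\omega_j=\pm c_1(\Theta)$. By \eqref{eq:phi}, the classes of $\gamma_C^*\kappa_j$ and $\gamma_0^*\kappa_j$ are $\phi_C^*[\kappa_j]$ and $[\kappa_j]$. Now (1) follows from
\[ \sum_j\bigl(\phi_C^*[\kappa_j]\wedge\omega_j+[\kappa_j]\wedge\phi_C^*\omega_j\bigr)=\bigl((1+\phi_C)^*-\phi_C^*-1\bigr)\sum_j[\kappa_j]\wedge\omega_j.\qedhere \]
\end{proof}

\section{Annihilating polynomials}\label{sec:explicit}

Write $G=\Gal(L/K)$. We choose the following data, none of which depends on $\sigma$.
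\begin{enumerate}[label=(\arabic*)]
\item Divisors $G'_1,\dots,G'_r\in\Div^0(Y)$ representing a basis of $J(K)\otimes\bQ$, and divisors $G_j\sim G'_j$ on $Y$ which avoid $C(P_0)$ and all $C(G'_i)$ for $C\in\Lambda$.
\item For each prime $w$ of $L$, an element $\pi_w\in L^\times\otimes\bQ$ with divisor $w$, such that $\gamma(\pi_w)=\pi_{\gamma w}$ for $\gamma\in G$. For one $w$ in each orbit, take a root of a generator of a power of $w$ and average it over the decomposition group.
\item A basis $\varepsilon_1,\dots,\varepsilon_u$ of $U(\Lambda)\coloneqq\Hom_G(\Lambda,\cO_L^\times\otimes\bQ)$.
\end{enumerate}
For disjoint $\bQ$-divisors $A,B$ of degree zero on $X_L$, put
\[ H^\sigma(A,B)\coloneqq\langle A,B\rangle_\sigma-\sum_w\langle A,B\rangle_w\log\sigma(\pi_w). \]
The map $\Phi^\sigma_\Sigma$ has variables $x_1,\dots,x_r$, $a_1,\dots,a_u$ and $t_\fq$ for $\fq\in S_0$. Their number is
\begin{equation}\label{eq:m}
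m\coloneqq r+\dim U(\Lambda)+\#S_0.
\end{equation}
Its first $g$ components are
\begin{equation}\label{eq:Phi1}
\sum_{i=1}^rx_i\int_{G_i}\omega_j\qquad(1\le j\le g),
\end{equation}
and its component indexed by $C\in\Lambda$ is
\begin{equation}\label{eq:Phi2}
\begin{aligned}
&\sum_{i,j}x_ix_j\,H^\sigma(C(G'_i),G_j)+\sum_jx_j\,H^\sigma(C(P_0),G_j)+\sum_ia_i\log\sigma(\varepsilon_i(C))\\
&\qquad+\sum_{\fq\in S_0}t_\fq\sum_{w\mid\fq}\mu_w(C)\log\sigma(\pi_w)+\sum_wb_w(C,\Sigma)\log\sigma(\pi_w).
\end{aligned}
\end{equation}
Let $M^\sigma(\Sigma^\csp)$ be the $m\times N$ matrix of partial derivatives of $\Phi^\sigma_\Sigma$. It does not involve the $b_w$, so it depends on $\Sigma$ only through $\Sigma^\csp$.

\begin{rem}
For $C=Y\times E$ we have $C(G'_i)=0$ and $C(P_0)=E_C=E$, so the first $g+n-1$ columns are constant. For a prime $\lambda$ of the residue field of a cusp, take $\pi_\lambda=\prod_{w\mid\lambda}\pi_w^{e(w|\lambda)}$. These columns are then the matrix $M(\Sigma^\csp)$ of \cite[\S4]{LL2}, up to changes of basis and rows of zeros.
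\end{rem}

\begin{lemma}\label{lem:classes}
Let $A,A'\colon\Lambda\to\Div^0(X_L)\otimes\bQ$ be $G$-equivariant linear maps which agree in $J(L)\otimes\bQ$, and let $B,B'\in\Div^0(X)\otimes\bQ$ agree in $J(K)\otimes\bQ$. Assume that $B$ avoids all $A(C)$ and $B'$ avoids all $A'(C)$. Then there is $\varepsilon\in U(\Lambda)$ such that, for all $C$ and $\sigma$,
\[ H^\sigma(A(C),B)-H^\sigma(A'(C),B')=\log\sigma(\varepsilon(C)). \]
\end{lemma}

\begin{proof}
The map $z\mapsto z^\circ\coloneqq z\prod_w\pi_w^{-\ord_wz}$ is a $G$-equivariant projection from $L^\times\otimes\bQ$ onto $\cO_L^\times\otimes\bQ$. By \eqref{eq:neron}, \eqref{eq:padic} and symmetry,
\[ H^\sigma(\div f,B)=H^\sigma(B,\div f)=\log\sigma(f(B)^\circ), \]
and the same holds with any divisor of degree zero on $X_L$ in place of $B$. Choose $B''$ over $K$ in the class of $B$, avoiding all $A(C)$ and $A'(C)$. Write $B-B''=\div f$ and $B''-B'=\div f'$ with $f,f'\in K(X)^\times\otimes\bQ$, and $A(C)-A'(C)=\div f_C$ with $f_C\in L(X)^\times\otimes\bQ$. By bilinearity the formula holds with
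\[ \varepsilon(C)=\bigl(f(A(C))\,f_C(B'')\,f'(A'(C))\bigr)^\circ. \]
Since $\deg B''=0$, the value $f_C(B'')$ depends only on $\div f_C$. So all three factors are linear and equivariant in $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
Write $[P-P_0]=\sum_ix_i[G_i]$ in $J(K)\otimes\bQ$ and put $t_\fq=i_\fq(\cP,\cD)$. Then $\int_{P_0}^P\omega_j$ equals \eqref{eq:Phi1}. For $C\in\Lambda$ we have
\[ \theta^\sigma_C(P)=H^\sigma(C(P),P-P_0)+\sum_w\langle C(P),P-P_0\rangle_w\log\sigma(\pi_w). \]
By Proposition~\ref{prop:local}, the sum over $w$ is the second line of \eqref{eq:Phi2}. By \eqref{eq:phi}, Lemma~\ref{lem:classes} applies to
\[ A(C)=C(P),\quad A'(C)=C(P_0)+\sum_ix_iC(G'_i),\quad B=P-P_0,\quad B'=\sum_jx_jG_j. \]
It shows that $H^\sigma(C(P),P-P_0)$ is the first line of \eqref{eq:Phi2}, where the $a_i$ are the coordinates of $\varepsilon$. The vector $y(P)=(x,a,t)$ is rational and does not depend on $\sigma$.
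\end{proof}

We now count variables. For a rational representation $\Lambda'$ of $G$, the equivariant form of Dirichlet's unit theorem gives
\begin{equation}\label{eq:units}
\dim U(\Lambda')=\sum_{v\mid\infty}\dim(\Lambda')^{G_v}-\dim(\Lambda')^G,
\end{equation}
where $G_v$ is a decomposition group at the place $v$ of $K$. The sum of $\Lambda_D$ and the trivial representation is the permutation representation on $D(\Qbar)$. Hence
\begin{equation}\label{eq:unitranks}
\dim U(\Lambda_D)=dn-n_2(D)-\#|D|-\rank\cO_K^\times,\qquad\dim U(\Lambda_{\NS})=d\bar\rho-\rho_f.
\end{equation}
As $\rank\cO_K^\times=d-r_2-1$, condition \eqref{eq:new} is equivalent to
\begin{equation}\label{eq:count}
r+\dim U(\Lambda)+\#S\le d(N-1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}(3)]
The generic rank of $M^\sigma(\Sigma^\csp)$ is less than $N$ if and only if $\Phi^\sigma_\Sigma$ is not dominant. The first $g+n-1$ components involve the $a_i$ only through the restriction map $U(\Lambda)\to U(\Lambda_D)$. So they are algebraically dependent if $r+\dim U(\Lambda_D)+\#S<g+n-1$, and this is \eqref{eq:old} by \eqref{eq:unitranks}. If we use all components instead, we may add $\bar\rho-\dim U(\Lambda_{\NS})$ to the right-hand side. By \eqref{eq:units}, this number is $\rho_f$ for $K=\bQ$ and $\rho$ for imaginary quadratic $K$.
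\end{proof}

\begin{lemma}\label{lem:degree}
Let $\Psi$ be a non-dominant polynomial map between affine spaces over $\Qbar_p$. If $q$ of its components have degree two and the others have degree at most one, then $F\circ\Psi=0$ for some polynomial $F\ne0$ of degree at most $2^q$.
\end{lemma}

\begin{proof}
By B\'ezout's inequality, the graph of $\Psi$ has degree at most $2^q$. Linear projections do not increase the degree, so the same bound holds for the closure of the image. A proper subvariety of degree $\delta$ lies in a hypersurface of degree at most $\delta$.
\end{proof}

\section{Finiteness of the Chabauty locus}\label{sec:finite}

\subsection{Functional transcendence}

Let $(\cF,\partial)$ be a differential field whose field of constants $k$ is algebraically closed and contains $\Qbar$. We write $\iota$ for the contraction of K\"ahler differentials with $\partial$. A \emph{primitive} of a differential $\omega$ is an element $I\in\cF$ with $\partial I=\iota(\omega)$. A point $P\in Y(\cF)\smallsetminus Y(k)$ embeds $k(Y)$ into $\cF$.

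\begin{defn}
A \emph{solution} for $Y$ in $\cF$ consists of such a point $P$ and a vector $\theta\in\cF^N$ satisfying three conditions. Every element of $\cH$ has a primitive. The first $g+n-1$ coordinates of $\theta$ are primitives of a $k$-basis of the log differentials on $Y_k$. The other coordinates satisfy the contractions with $\partial$ of the equations \eqref{eq:ode} for the fixed basis of $\Lambda_{\NS}$, with suitable $I_\nu\in\cF$.
\end{defn}

By Proposition~\ref{prop:ode}, composing a local expansion of $\theta^\sigma$ with a non-constant formal arc gives a solution in $\Qbar_p((t))$. We use a subscript $i$ for conjugation by $\tau_i$, so that $R_\Qbar=Y_1\times\dots\times Y_d$.

\begin{prop}\label{prop:ax}
Let $1\le l\le d$, and for $1\le i\le l$ let $(P_i,\theta_i)$ be a solution for $Y_i$ in $\cF$. Let $\delta=\trdeg_kk(\theta_1,\dots,\theta_l)$.
\begin{enumerate}[label=(\arabic*)]
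\item We have $\delta>l(N-1)-(l-1)\epsilon$.
\item If $(P_1,\dots,P_l)$ lies on no proper closed subvariety of $\Pi\coloneqq Y_1\times\dots\times Y_l$ defined over $\Qbar$, then $\delta>l(N-1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $V\subseteq\Pi_k$ be the Zariski closure of $(P_1,\dots,P_l)$, so that $k(V)\subseteq\cF$, and let $e=\dim V$. In this proof we write $\cH=\bigoplus_i\cH_i=\rH^1_\dR(\Pi)$. Let $\cH_{\log}\subseteq\cH$ be the sum of the spaces of log differentials, and let $\cN=\bigoplus_i\NS(J_i)\otimes\Qbar$. We use the following fact several times.
\begin{itemize}
\item[$(*)$] If $k_0\subseteq F_0\subseteq\cF$ are fields and $\omega\in\Omega_{F_0/k_0}$ becomes $\rd f$ in $\Omega_{\cF/k_0}$, then $\omega\in\rd F_0$.
\end{itemize}
Indeed, $f$ is algebraic over $F_0$, and one can replace it by its normalised trace.

\emph{Step 1: horizontal forms.}
Choose primitives $I(\omega)$ depending $\Qbar$-linearly on $\omega\in\cH$. We may assume that $I_\nu=I(\eta_\nu)$ in \eqref{eq:ode}. This changes $\theta_C$ by a $k$-linear combination of primitives of holomorphic differentials, and so does not affect $\delta$. In $\Omega_{\cF/\Qbar}$ put
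\[ \alpha(\omega)=\rd I(\omega)-\omega,\qquad\beta_C=\rd\theta_C-\zeta-\sum_\nu\bigl(I(\eta_\nu)\,\eta'_\nu+I(\eta'_\nu)\,\alpha(\eta_\nu)\bigr), \]
where $C$ runs through the conjugates of the basis of $\Lambda_{\NS}$. These forms are killed by $\iota$, and $\rd\alpha(\omega)=0$. The forms $\zeta,\eta_\nu,\eta'_\nu$ come from a single curve, so $\rd\zeta=0$ and $\eta_\nu\wedge\eta'_\nu=0$. It follows that $\rd\beta_C=\sum_\nu\alpha(\eta_\nu)\wedge\alpha(\eta'_\nu)$. Extending $Z_C\mapsto\pm\beta_C$ linearly, we get a map $\beta$ on $\cN$ with
\begin{equation}\label{eq:MC}
\rd\beta(Z)=(\textstyle\bigwedge^2\alpha)(c_1(Z)).
\end{equation}
In particular, the Lie derivative $L_\partial=\rd\iota+\iota\rd$ kills all $\alpha(\omega)$ and $\beta(Z)$. It also kills $\Omega_{k/\Qbar}$, and it satisfies $L_\partial(f\xi)=(\partial f)\xi+fL_\partial\xi$.

\emph{Step 2: relations.}
Choose $h_1,\dots,h_a\in\cH$ such that the $\alpha(h_j)$ form a basis of the $\cF$-span of $\alpha(\cH)$ in $\Omega_{\cF/k}$. Extend it by $\beta(Z_1),\dots,\beta(Z_b)$ to a basis of the span of $\alpha(\cH)+\beta(\cN)$. Together with a $k$-basis of $\Omega_{k/\Qbar}$, these forms are $\cF$-linearly independent in $\Omega_{\cF/\Qbar}$. Every $\alpha(\omega)$ and $\beta(Z)$ is a combination of them, and applying $L_\partial$ shows that the coefficients lie in $k$.

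Write $\alpha(\omega)=\sum_j\lambda_j\alpha(h_j)+\xi$ with $\xi\in\Omega_{k/\Qbar}$. Applying $\rd$ gives $\sum_j\rd\lambda_j\wedge\alpha(h_j)+\rd\xi=0$. Hence $\rd\lambda_j=0$, that is, $\lambda_j\in\Qbar$. So the $h_j$ span a complement of
\[ \cK\coloneqq\{\omega\in\cH:\alpha(\omega)\in\Omega_{k/\Qbar}\}. \]
By $(*)$, each $\omega\in\cK$ is exact in $\Omega_{k(V)/k}$, and thus $I(\omega)\in k(V)$.

Next write $\beta(Z)=\sum_j\lambda_j\beta(Z_j)+\sum_jf_j\alpha(h_j)+\xi$. Apply $\rd$ and use \eqref{eq:MC}. The only term containing $\beta(Z_j)$ is $\rd\lambda_j\wedge\beta(Z_j)$, so again $\lambda_j\in\Qbar$. Hence the $Z_j$ span a complement of the space $\cN_0$ of those $Z$ for which all $\lambda_j$ vanish. For $Z\in\cN_0$ we have
\[ (\textstyle\bigwedge^2\alpha)(c_1(Z))=\displaystyle\sum_j\rd f_j\wedge\alpha(h_j)+\rd\xi. \]
Decomposing $c_1(Z)$ according to $\cH=\cK\oplus\langle h_1,\dots,h_a\rangle$ and comparing terms, we find
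\begin{equation}\label{eq:relation}
c_1(Z)\in\sum_jh'_j\wedge h_j+\textstyle\bigwedge^2\cK,\qquad h'_j\in\cK,\qquad\alpha(h'_j)=\rd f_j.
\end{equation}

\emph{Step 3: the basic inequality.}
Let $\cF'$ be generated over $k(V)$ by the $\theta_i$ and $I(\cH)$. The $a+b$ independent forms of Step~2 lie in $\cF\otimes\Omega_{\cF'/k}$. They are killed by $\iota$, which is non-zero on this space. Therefore
\[ \trdeg_k\cF'>a+b=\dim(\cH/\cK)+l\bar\rho-\dim\cN_0. \]
Since $I(\cK)\subseteq k(V)$ and $I(\cH_{\log})\subseteq k(\theta_1,\dots,\theta_l)$, we also have
\[ \trdeg_k\cF'\le\delta+e+\dim\cH/(\cK+\cH_{\log}). \]
With $\cK_{\log}=\cK\cap\cH_{\log}$, it follows that
\begin{equation}\label{eq:basic}
\delta>lN-e-\dim\cK_{\log}-\dim\cN_0.
\end{equation}

\emph{Step 4: proof of (1).}
Let $\cG\subseteq\prod_iJ_{Y_i}$ be the semiabelian variety over $k$ generated by the differences of points of $V$, and let $\cB$ be its image in $\prod_iJ_i$. For a smooth dense open $V^\circ\subseteq V$, the spaces $\rH^1_\dR(\cG)$ and $\rH^1_\dR(\cB)$ inject into $\rH^1_\dR(V^\circ)$. Indeed, the sum map from a large power of $V^\circ$ is dominant, hence injective on $\rH^1_\dR$, and it pulls a class back to the sum of its pullbacks to the factors. As non-zero invariant differentials on $\cG$ are not exact, the elements of $\cK_{\log}$ vanish on $\cG$, and in particular on $V$. By \eqref{eq:relation}, the elements of $\cN_0$ restrict to zero in $\NS(\cB)\otimes\Qbar$.

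Choose a set $I_0$ of $e$ indices such that $V$ dominates $\prod_{i\in I_0}Y_i$. Then $\cG$ and $\cB$ surject onto the products of the factors indexed by $I_0$. Moreover, $\cB$ surjects onto each $J_i$, so it has an abelian subvariety mapping isogenously onto $J'_i$. This subvariety maps trivially to the other factors, by the definition of $J'$. Hence $J'_i\subseteq\cB$ for all $i$.

Consequently $\cN_0$ lies in the sum of the kernels of $\NS(J_i)\otimes\Qbar\to\NS(J'_i)\otimes\Qbar$, and it meets the sum over $i\in I_0$ trivially. The maximality of $J'$ gives $\Hom(J',J'')=0$, so each kernel has dimension $\rank\NS(J'')$. Thus
\[ \dim\cN_0\le(l-e)\rank\NS(J''). \]
The quotient $\cQ=(\prod_iJ_{Y_i})/\cG$ is generated by the images of the $J_{Y_i}$ with $i\notin I_0$. It is an extension of $(\prod_iJ_i)/\cB$ by a torus, so the image of $\tilde J'_i$ in $\cQ$ is a torus. Thus
\[ \dim\cK_{\log}\le\dim\cQ\le(l-e)\bigl(\dim J''+\rank\Hom(\tilde J',\bG_m)\bigr). \]
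Now \eqref{eq:basic} gives $\delta>lN-e-(l-e)(\epsilon+1)=l(N-1)-(l-e)\epsilon$. Since $e\ge1$, this proves~(1).

\emph{Step 5: proof of (2).}
Here $\Qbar(\Pi)\subseteq\cF$. By \eqref{eq:basic} it suffices to show that $\cN_0=0$ and $\dim\cK_{\log}\le l-e$.

Let $Z\in\cN_0$. In \eqref{eq:relation} we have $h'_j=\rd(I(h'_j)-f_j)$ in $\Omega_{\cF/\Qbar}$. By $(*)$ the form $h'_j$ is exact on $\Pi$, so $h'_j=0$. Thus $c_1(Z)$ lies both in $\bigwedge^2\cK$ and in $\bigoplus_i\bigwedge^2\cH_i$. Its contraction with a linear form factoring through $\cH_i$ therefore lies in $\cK\cap\cH_i$. This intersection is zero, by $(*)$ applied to $k\subseteq k(Y_i)$. Hence $c_1(Z)=0$ and $Z=0$.

Choose non-constant functions $z_i\in\Qbar(Y_i)$, and write $\omega=\sum_iv_i(\omega)\,\rd z_i$ for $\omega\in\cK_{\log}$. This defines vectors $v_i\in\cK_{\log}^\vee\otimes\Qbar(Y_i)$. Let $T$ be their span over $\Qbar(\Pi)$. Since $\cK_{\log}$ vanishes on $V$, we have $\sum_i(\partial z_i)v_i=0$, and no $\partial z_i$ is zero. So any $l-1$ of the $v_i$ already span $T$. As a point of a Grassmannian, $T$ is therefore independent of the $i$-th factor of $\Pi$ for every $i$. This means that $T$ is defined over $\Qbar$.

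An element of $\cK_{\log}$ annihilated by $T$ is zero, so $T$ is the whole space. Equivalently, $\cK_{\log}\otimes\Qbar(\Pi)$ injects into $\Omega_{\Qbar(\Pi)/\Qbar}$. Its image lies in the kernel of the surjection $\Omega_{\Qbar(\Pi)/\Qbar}\otimes k(V)\to\Omega_{k(V)/k}$, which has dimension $l-e$.
\end{proof}

\subsection{Proofs of the finiteness statements}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
The polynomial $F$ exists by Lemma~\ref{lem:degree}, and $F\circ\theta^\sigma$ vanishes on $\cY(\cO_{K,S})_\Sigma$ by part~(1). By Proposition~\ref{prop:ax} with $l=1$, the expansions of the $N$ coordinates of $\theta^\sigma$ at any point are algebraically independent over $\Qbar_p$. So $F\circ\theta^\sigma$ is everywhere given by a non-zero convergent power series, and it has finitely many zeros in the compact set $\cY(\cO_\fp)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
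We first construct $\cE$. Call a $d$-tuple of solutions $(P_i,\theta_i)$ in some $\cF$ \emph{degenerate} if any $d(N-1)+1$ of the $dN$ coordinates of $(\theta_i)_i$ satisfy a non-zero polynomial equation of degree at most $2^{d\bar\rho}$ with constant coefficients. We claim that some non-zero $h\in\cO(R_\Qbar)$ vanishes at the point $(P_i)_i$ of every degenerate tuple.

Otherwise, enumerate the non-zero elements $h_1,h_2,\dots$ of this countable domain, and choose for each $\nu$ a degenerate tuple at which $h_1\cdots h_\nu$ does not vanish. Being a degenerate tuple of solutions is a first-order condition with parameters in $\Qbar$. A non-principal ultraproduct is therefore a degenerate tuple in a differential field with algebraically closed constants. Its point lies on no proper subvariety defined over $\Qbar$, and it has $\delta\le d(N-1)$. This contradicts Proposition~\ref{prop:ax}(2).

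Let $\cE$ be the zero locus of the product of the Galois conjugates of $h$. It depends only on $Y$ and the equations \eqref{eq:ode}, which involve none of $S$, $\cX$, $\Sigma$ and $p$.

Now assume \eqref{eq:new}, so that $m\le d(N-1)$ by \eqref{eq:count}. Fix a point $Q\in\prod_{\fp\mid p}\cY(\cO_\fp)$, and for each $i$ a local parameter $t_i$ on $Y_i$ at the $i$-th coordinate of $Q$. Let $E/\bQ_p$ be a sufficiently large finite extension. Let $O$ be the Noetherian local ring of convergent power series in $t_1,\dots,t_d$ over $E$, and $\hat O=E[[t_1,\dots,t_d]]$ its completion. Substituting the expansions of the $\theta^{\sigma_i}$ into equations for $\cZ_{\Sigma,p}$ gives an ideal $\fa\subseteq O$.

We claim that $f=h\,t_1\cdots t_d$ is nilpotent in $\hat O/\fa\hat O$. If not, take a prime of this ring which is maximal among those not containing $f$. Since $f$ is not a unit, the quotient is a complete local domain of dimension one. Its normalisation is $E'[[t]]$ with $E'/E$ finite. This gives a formal arc on which $\fa$ vanishes, while $h$ and the $t_i$ do not. We obtain a $d$-tuple of solutions in $\Qbar_p((t))$ with $(\theta_i)_i\in\cZ_{\Sigma,p}$. By Lemma~\ref{lem:degree}, applied to any $d(N-1)+1$ components of $(\Phi^{\sigma_i}_\Sigma)_i$, the tuple is degenerate. This contradicts the choice of $h$.

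By faithful flatness, a power of $f$ lies in $\fa$. So every point of $\cL_{\Sigma,p}$ close enough to $Q$ lies on $\cE$ or satisfies $P_\fp=Q_\fp$ for some $\fp$. Finitely many such neighbourhoods cover the compact set $\prod_{\fp\mid p}\cY(\cO_\fp)$. We let $T_\fp$ consist of the $\fp$-components of their centres.

Under the stronger inequality we have $\dim\cZ_{\Sigma,p}\le m\le d(N-1)-(d-1)\epsilon$. The same argument then works with $h=1$, because the arc would contradict Proposition~\ref{prop:ax}(1).
\end{proof}

\begin{rem}
The proof remains valid with $\Lambda_D$ in place of $\Lambda$. Theorem~\ref{thm:B} therefore also holds for the locus cut out by log differentials with fixed poles, if $\rho_f$ is deleted from \eqref{eq:new} and $\rank\NS(J'')$ from the definition of $\epsilon$.
\end{rem}

\section{Examples}\label{sec:examples}

\subsection{The correspondence attached to the polarisation}

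\begin{example}\label{ex:canonical}
Let $g\ge1$. Take the family $\xi_0$ from the proof of Proposition~\ref{prop:ode} over $K$, and subtract its holomorphic fibre at $P_0$. This gives a family $\xi_P$ with residue divisor $P-P_0$ and $\xi_{P_0}=0$. In local parameters $(t_1,t_2)$ at $(P_0,P_0)$ it has the form
\[ \Bigl(\frac{t_1}{t_2(t_2-t_1)}+t_1f(t_1,t_2)\Bigr)\rd t_2 \]
with $f$ regular. So it is a section of $\Omega^1_{Y\times X/Y}(\Gamma-\{P_0\}\times X)$ whose zero divisor $C_+$ avoids $\Gamma$. We have $C_+(P)\sim K_X+P+P_0$, with $K_X$ a canonical divisor. Hence
\[ C=C_+-\tfrac{2g}n\,(Y\times D) \]
is an admissible $\bQ$-divisor over $K$ with $Z_C=2\Theta$, and we may choose $\Lambda_{\NS}$ to contain it. The residues of $\xi$ along the two components of $\Gamma$ are the constants $\pm1$. It follows that $s_1^*\overline{C_+}=s_0^*\overline{C_+}$, and so $E_C=-\frac{2g}nD$.
\end{example}

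\subsection{Hyperelliptic curves of even degree}

Let $Y$ be given by $y^2=f(x)$, with $f$ squarefree of degree $2g+2\ge4$ and with square leading coefficient. For $P_0=(x_0,y_0)$ and $P=(x_P,y_P)$, the family of Example~\ref{ex:canonical} can be taken to be
\[ \xi_P=\Bigl(\frac{y+y_P}{x-x_P}-\frac{y+y_0}{x-x_0}\Bigr)\frac{\rd x}{2y}. \]
For $P\ne P_0$, the divisor $C(P)$ consists of the $2g$ zeros of $\xi_P$, minus $g(\infty_++\infty_-)$.

\begin{example}
For $K=\bQ$, condition \eqref{eq:old} reads $r+\#S\le g$, while Theorem~\ref{thm:A} allows $r+\#S\le g+\rho_f$. Suppose that $r+\#S_0=g+1$ and that the square matrix of \cite{LL2} is invertible, so that it produces no differential. Then the first $g+1$ equations of Theorem~\ref{thm:A}(1) express the $x_i$ and $t_\fq$ as affine functions of the integrals $\int_{P_0}^Px^j\,\rd x/y$ for $0\le j\le g$. The unit terms in \eqref{eq:Phi2} vanish, as $C$ and the cusps are defined over $\bQ$. Substituting into \eqref{eq:Phi2} equates $\theta^\sigma_C(P)$ with an explicit polynomial of degree at most two in these integrals, and this equation has finitely many solutions in $\cY(\bZ_p)$.

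For $y^2=x^6+a$, the Jacobian is isogenous over $\bQ$ to a product $E_1\times E_2$ of elliptic curves with $j$-invariant zero. Complex conjugation has eigenvalues $1$ and $-1$ on $\Hom_\Qbar(E_1,E_2)\otimes\bQ$, so $\rho_f\ge3$. The permitted value of $r+\#S$ rises from $2$ to at least $5$.
\end{example}

\begin{example}
For general $K$, condition \eqref{eq:old} reads $r+\#S\le g-\rank\cO_K^\times$. Suppose that, for some prime number $\ell$ which splits completely in $K$, the Jacobian has purely toric reduction at one prime above $\ell$ and good reduction at the others. Then $J$ shares no geometric isogeny factor with its conjugates, and $\epsilon=0$ because $n=2$. Since $\rho_f\ge r_2+1$, Theorem~\ref{thm:B} applies without an exceptional set whenever
\[ r+\#S\le d(g-1)+2r_2+2. \]
For such a curve of genus two over $\bQ(\sqrt[3]2)$, the bound is $7$ in place of $1$.
\end{example}

\subsection{The exceptional set}

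Curves coming from a subfield are a known obstruction to using all primes above $p$ \cite{Sik,Dog,Tri}. Here is an instance on the boundary of Theorem~\ref{thm:B}.

\begin{example}\label{ex:sharp}
Let $K=\bQ(i)$, $\cY=\bP^1\smallsetminus\{0,1,\infty\}$, $S=\{(1+i),(3)\}$ and $p\ge5$. Then \eqref{eq:new} holds with equality and $(d-1)\epsilon=1$. Let $\Sigma$ be the reduction type of $P_0=4$. We have
\[ \theta^\sigma(z)=\Bigl(\log\sigma\bigl(\tfrac z4\bigr),\ \log\sigma\bigl(\tfrac{z-1}3\bigr)\Bigr),\qquad\Phi^\sigma_\Sigma(t,t')=\bigl((t-4)\log\sigma(1+i),\ (t'-1)\log3\bigr). \]
As $\log\sigma(1+i)=\frac12\log2$ for both embeddings of $K$, the variety $\cZ_{\Sigma,p}$ is the diagonal in $\bA^2\times\bA^2$. So $\cL_{\Sigma,p}$ contains the infinite set $\cY(\bZ_p)$, embedded diagonally, and no finite sets $T_\fp$ can account for all of its points.
\end{example}

\end{document}
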